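# Cutting down arbitrary trees: all limit laws for the number of cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all limit laws of the number of random cuts needed to isolate the root of a tree, with no assumption on the shape of the trees. An explicit sum over the vertices gives the order of the fluctuations. After centring and scaling, every limit is a sum of two independent terms: the cutting time of a real tree carrying a load, and a self-decomposable random variable without positive jumps. Every such sum occurs. The proof treats the cuts as the minimal points of a Poisson process on a partially ordered set.

## 1. Introduction

Meir and Moon [15] proposed the following way of destroying a rooted tree $T$. Delete a uniformly random edge, throw away the part that no longer contains the root, and repeat until the root stands alone. L$X(T)$ denotes the number of deletions, or *cuts*. The central problem of the subject is to find the asymptotic distribution of $X(T)$ when $T$ is large.

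The answer has been found one family at a time, and it varies widely. For a path, $X$ counts the records of a random permutation and is asymptotically normal [18]. For critical finite-variance Galton–Watson trees conditioned to have $n$ vertices, $X/\sqrt n$ has a Rayleigh limit (Panholzer [16], Janson [12]). For random recursive trees [7, 10] and split trees [9], $X$ is concentrated and has $1$-stable fluctuations. For complete binary trees there is only a family of subsequential limits, which resemble $1$-stable laws [11].

Addario-Berry, Broutin and Holmgren [2] explained the Rayleigh law by a coupling, and realised it as the integral over time of the mass of the root component when the Brownian continuum random tree is cut at Poisson points. Abraham and Delmas [1] obtained the same representation. This led to the theory of cut-trees [3, 4, 6], which concerns trees with a continuum limit. Results for general classes of deterministic trees [5, 12] give the first-order behaviour of $X$. To our knowledge, it has not been determined which limit laws are possible, nor how large the fluctuations are for an arbitrary tree. This paper answers both questions.

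Let $V$ be the set of non-root vertices of $T$, each identified with the edge to its parent. Write $h(v)\ge1$ for the depth of $v$, and $v\le w$ if $v$ lies on the path from the root to $w$. A leaf adjacent to the root adds exactly $1$ to $X$, so **we assume throughout that no child of the root is a leaf**. Set
$$
m=\sum_{v\in V}\frac1{h(v)},\qquad G(v,s)=\sum_{w\ge v}\frac{e^{-sh(w)}}{h(w)}\quad(s>0).
$$
Then $m=\mathbf EX(T)$. If edges are deleted at independent rate-one exponential times, $G(v,s)$ is the expected number of cuts made after time $s$ at or above $v$. For $b>0$ define
$$
\Psi(b)=\frac m{b^2}+\sum_{v\in V}\int_0^\infty\min\Big(\frac{G(v,s)}b,1\Big)^2ds. \tag{1.1}
$$
For a sequence of trees $T_n$ we write $X_n,m_n,G_n,\Psi_n$. **We always assume $|T_n|\to\infty$**, which forces $m_n\to\infty$. Our first result says that $\Psi$ gives the order of the fluctuations.

**Theorem 1.1.** *Let $T_n$ be any rooted trees and let $b_n>0$.*

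*(i) There are $a_n$ such that $(X_n-a_n)/b_n\to0$ in probability if and only if $\Psi_n(b_n)\to0$.*

*(ii) There are $a_n$ such that $(X_n-a_n)/b_n$ is tight if and only if*
$$
\lim_{\lambda\to\infty}\limsup_{n\to\infty}\Psi_n(\lambda b_n)=0. \tag{1.2}
$$

The limits are built from two kinds of random variables. The first kind is classical. A random variable $\Lambda$ is *self-decomposable without positive jumps* if
$$
\log\mathbf Ee^{i\xi\Lambda}=ia\xi-\frac{\sigma^2\xi^2}2+\int_0^\infty\big(e^{-i\xi x}-1+i\xi x\mathbf 1_{\{x\le1\}}\big)\Pi(dx),\qquad \Pi(dx)=\frac{k(x)}x\,dx, \tag{1.3}
$$
where $a\in\mathbb R$, $\sigma\ge0$, $k$ is nonincreasing and $\int\min(x,1)^2\,\Pi(dx)<\infty$; see [19, Corollary 15.11]. We call $\Pi$ the jump measure of $\Lambda$.

For the second kind, let $\mathcal T$ be a complete separable rooted real tree with height function $h$. Let $\omega$ be a Borel measure on $\{(x,H):x\in\mathcal T,\ 0<h(x)\le H<\infty\}$, and put
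$$
G(x,s)=\int\mathbf 1_{\{x\le x'\}}e^{-sH}\,\omega(dx',dH).
$$
We call $(\mathcal T,\omega)$ a *loaded tree* if $G(x,s)<\infty$ whenever $h(x),s>0$, and
$$
\int_{\mathcal T}\int_0^\infty\min(G(x,s),1)^2\,ds\,dx<\infty,
$$
where $dx$ is the length measure. Every finite measure $\omega$ qualifies. An atom at $(x,H)$ stands for a crowd of vertices at height $H$, joined to $x$ by many separate branches.

Cut $\mathcal T$ at the points of a Poisson process of rate one per unit length and time. Let $\theta_x$ be the first time at which $x$ is separated from the root, and set
$$
\zeta(x,H)=H\int_0^{\theta_x}e^{-t(H-h(x))}\,dt.
$$
This variable has mean one. The *cutting time* of $(\mathcal T,\omega)$ is $\Theta=\int\zeta\,d\omega$. When $\omega$ is infinite the integral has to be recentred; Proposition 3.1 shows that it is then well defined up to an additive constant.

**Theorem 1.2.** *A probability law on $\mathbb R$ is the limit law of $(X(T_n)-a_n)/b_n$, for some rooted trees $T_n$ and constants $a_n$ and $b_n>0$, if and only if it is the law of*
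$$
\Theta+\Lambda,
$$
*where $\Theta$ is the cutting time of a loaded tree, $\Lambda$ is self-decomposable without positive jumps, and $\Theta$ and $\Lambda$ are independent.*

The proof constructs the loaded tree and the jump measure from the $T_n$. The term $\Theta$ comes from those finitely or countably many branches which, on their own, have a fair chance of changing $X_n$ by order $b_n$. When there is no such branch, the limit can be read off from
$$
N_n(x)=\sum_v\operatorname{Leb}\{s>0:G_n(v,s)>xb_n\},\qquad x>0.
$$

**Theorem 1.3.** *Suppose that (1.2) holds and that $\max_vG_n(v,1/h(v))=o(b_n)$.*

*(i) If $(X_n-a_n)/b_n$ converges in distribution, then the limit has the form (1.3), and $N_n(x)\to\Pi(x,\infty)$ for all $x>0$.*

*(ii) Conversely, suppose that $N_n(x)$ converges for every $x>0$ and that*
$$
\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\frac1{b_n^2}\Big(m_n+\sum_v\int_0^\infty G_n(v,s)^2\mathbf 1_{\{G_n(v,s)\le\varepsilon b_n\}}ds\Big)=0. \tag{1.4}
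$$
*Then $(X_n-a_n)/b_n$ converges in distribution for suitable $a_n$, and the limit has $\sigma=0$.*

**Corollary 1.4.** *Suppose that $\Psi_n(b_n)$ is bounded away from $0$ and $\infty$, and that $N_n(x)\to0$ for every $x>0$. Then $(X_n-a_n)/(\sigma_nb_n)$ converges to a standard normal, for some $a_n$ and some $\sigma_n$ bounded away from $0$ and $\infty$.*

**Corollary 1.5.** *Every limit $Z$ of $(X_n-a_n)/b_n$ satisfies $\mathbf E[\max(Z,0)^2]<\infty$. A stable law is such a limit if and only if it has no positive jumps. In particular, every index in $(0,2]$ occurs.*

**Remarks.**

⋆ Cutting at vertices is the same as cutting at edges after the tree has been planted at its root, as in [2, 12]. All the results therefore apply to that version, except that the trees we build for the "if" parts of Theorem 1.2 and Corollary 1.5 are not planted.

⋆ For random trees the results apply conditionally on the tree. An unconditional limit theorem also requires control of the random centring, which depends on the model and is not studied here.

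⋆ The law of $\Theta+\Lambda$ does not determine the loaded tree. The Appendix gives an example, and shows where the known laws fit.

⋆ Several ideas have precedents. The representation of cuts as records is Janson's [11, 12]. The approximation of $X$ by a sum of independent contributions from vertices near the root was used for particular trees by Janson [11] and Holmgren [9]. The extra coordinate $H$ plays the role of the additional distance in the long dendrons of Elek and Tardos [8]. Our Gaussian estimate adapts the second-order Poincaré method of Last, Peccati and Schulte [13]. Dickman laws have appeared for minimal points of other Poisson processes [17].

**Plan of the paper.** Section 2 fixes notation. Section 3 constructs the cutting time of a loaded tree. In Section 4 we show that the cuts with small effect produce an independent Gaussian term, and we prove Theorem 1.1 and Corollary 1.4. Section 5 finds the limit of the cuts with large effect. The remaining results are proved in Section 6.

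## 2. Notation and definitions

### 2.1. The cutting order

For a finite tree let $\mathcal P=V\times(0,\infty)$, with the product of counting and Lebesgue measure. For a real tree let $\mathcal P=\mathcal T\times(0,\infty)$, with the product of length and Lebesgue measure. In both cases $dz$ denotes this measure, $|B|$ is the measure of $B\subset\mathcal P$, and $\eta$ is a Poisson process with intensity $dz$.

Order $\mathcal P$ by declaring $(x,s)\le(x',s')$ when $x\le x'$ and $s\le s'$. Write ${\downarrow}z$ and ${\uparrow}z$ for the sets of points below and above $z$. For $z=(x,s)$ put
$$
|z|:=|{\downarrow}z|=s\,h(x).
$$
A finite set of points has a least upper bound, denoted by $\vee$, exactly when their tree coordinates are totally ordered. Any function evaluated at a join that does not exist is taken to be $0$. The function $G$ is nonincreasing on $\mathcal P$, so its superlevel sets are down-sets.

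In a finite tree, delete the edge $v$ at the time of the first point of $\eta$ on $\{v\}\times(0,\infty)$. This deletion is a cut if and only if no edge below $v$ was deleted earlier. Hence *$X$ is the number of minimal points of $\eta$*. The minimal points have intensity $e^{-|z|}dz$, and
$$
m=\int e^{-|z|}dz,\qquad G(z)=\int_{\uparrow z}e^{-|z'|}dz'.
$$

A finite tree can also be regarded as a loaded tree. Give each edge length one and let $\omega_T=\sum_vh(v)^{-1}\delta_{(v,h(v))}$. Then $G(x,s)=G(v,s)$ for $x$ on the edge $v$, and the cutting time is $Y=\sum_v\theta_v$.

We write $C$ and $c$ for positive absolute constants, and $\|\cdot\|_p$ for the norm in $L^p(\mathbf P)$.

### 2.2. Poisson functionals

Let $D_zF=F(\eta+\delta_z)-F(\eta)$, and let $\eta_{<z}$ be the set of points of $\eta$ whose time is earlier than that of $z$. We use Mecke's formula and the covariance identity of Last and Penrose [14]. The latter states that, for a Poisson process on any measurable subset of $\mathcal P$ and square-integrable $F$ and $F'$,
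$$
\operatorname{Cov}(F,F')=\mathbf E\int\mathbf E[D_zF\mid\eta_{<z}]\;\mathbf E[D_zF'\mid\eta_{<z}]\,dz. \tag{2.1}
$$
By Jensen's inequality,
$$
\int(\mathbf ED_zF)^2dz\le\operatorname{Var}F\le\int\mathbf E(D_zF)^2dz. \tag{2.2}
$$
Given $\eta\cap R$, these statements apply to the restriction of $\eta$ to $R^c$.

## 3. Cutting down loaded trees

Let $(\mathcal T,\omega)$ be a loaded tree and let $R\subset\mathcal P$ have finite measure. Define
$$
\Phi_R=-\int\omega(dx,dH)\int_0^\infty He^{-tH}\,e^{|R\cap\downarrow(x,t)|}\,\mathbf 1_{\{\eta\cap R\cap\downarrow(x,t)\neq\varnothing\}}\,dt. \tag{3.1}
$$
Since $\int\omega(dx,dH)\int_0^\infty He^{-tH}\mathbf 1_{\{z\le(x,t)\}}dt=G(z)$, we have $-e^{|R|}\sum_{z\in\eta\cap R}G(z)\le\Phi_R\le0$. Expanding the exponential, and the indicator by inclusion–exclusion, gives
$$
\Phi_R=\sum_{\varnothing\ne B\subset\eta\cap R}(-1)^{\#B}\sum_{k\ge0}\frac1{k!}\int_{R^k}G\Big(\bigvee B\vee z_1\vee\dots\vee z_k\Big)\,dz_1\cdots dz_k. \tag{3.2}
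$$
Given $\eta\cap R$, the event $\{\theta_x>t\}$ has probability $e^{-th(x)+|R\cap\downarrow(x,t)|}$ if $\eta\cap R\cap{\downarrow}(x,t)$ is empty, and probability zero otherwise. So when $\omega$ is finite,
$$
\mathbf E\Big[\int\zeta\,d\omega\;\Big|\;\eta\cap R\Big]=\Phi_R+\text{constant}. \tag{3.3}
$$

For $0<\varepsilon\le1$ let $R(\varepsilon)=\{(x,s):G(x,s/8)\ge\varepsilon\}$, a down-set of finite measure. The measure $\omega$ is $\sigma$-finite, because $G$ is finite and $\mathcal T$ is separable.

**Proposition 3.1.** *Let $A_k$ be increasing sets of finite $\omega$-measure which exhaust the space. There are constants $c_k$ such that $\int_{A_k}\zeta\,d\omega-c_k$ converges in probability. Up to an additive constant, the limit $\Theta$ does not depend on the choices made. For each $\varepsilon\in(0,1]$,*
$$
\Theta=\Phi_{R(\varepsilon)}+U_\varepsilon+\text{constant},
$$
*where $U_\varepsilon\in L^2$, and $\|U_\varepsilon\|_2\to0$ as $\varepsilon\downarrow0$.*

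*Proof.* For $\omega(A)<\infty$ let $\Theta_A=\int_A\zeta\,d\omega$, and let $G_A$ be defined from the restriction of $\omega$ to $A$. For $z=(y,s)$,
$$
D_z\Theta_A=-\int_A\omega(dx,dH)\,\mathbf 1_{\{y\le x\}}\int_s^\infty H\,\mathbf 1_{\{\theta_x>t\}}e^{-t(H-h(x))}dt.
$$
We have $\|\mathbf 1_{\{\theta_x>t\}}\|_2=e^{-th(x)/2}$ and $h(x)\le H$, so Minkowski's inequality gives $\|D_z\Theta_A\|_2\le2G_A(y,s/2)$. Put $R=R(\varepsilon)$ and $U_A=\Theta_A-\mathbf E[\Theta_A\mid\eta\cap R]$. By (2.2),
$$
\mathbf EU_A^2\le4\int_{R^c}G_A(y,s/2)^2\,dy\,ds. \tag{3.4}
$$
On $R^c$ the integrand is at most the integrable function $\min(G(y,s/8),1)^2$. Also $G_{A_k^c}\downarrow0$ pointwise. Applying (3.4) to differences of sets, we see that $U_{A_k}$ converges in $L^2$ to a limit $U_\varepsilon$ that does not depend on the sequence $(A_k)$.

By (3.3) and monotone convergence in (3.1), the variables $\mathbf E[\Theta_{A_k}\mid\eta\cap R]$ converge almost surely to $\Phi_R$ once constants are subtracted. This proves the convergence and the decomposition. Finally, $R(\varepsilon)^c$ decreases to $\{G=0\}$, so $\|U_\varepsilon\|_2\to0$ by (3.4) and dominated convergence. ∎

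## 4. The small cuts

In this section we fix a finite tree and $b>0$, and work on $V\times(0,\infty)$. For $z=(v,s)$ and $\varepsilon>0$ put
$$
K_p(z)=e^{-|z|/p}+G(v,s/p),\qquad R(\varepsilon)=\{(v,s):G(v,s/8)\ge\varepsilon b\}.
$$
Each $K_p$ is nonincreasing on $\mathcal P$, and $K_4\le K_8$. From (1.1) and a change of variables,
$$
|R(\varepsilon)|\le8\Psi(\varepsilon b),\qquad K_8\le1+\varepsilon b\ \text{ off }R(\varepsilon),\qquad\int_{R(\varepsilon)^c}K_8^2\le16\,\varepsilon^2b^2\,\Psi(\varepsilon b). \tag{4.1}
$$
Note that $\Psi(b)$ is continuous and decreasing in $b$, while $b^2\Psi(b)$ is nondecreasing.

### 4.1. The effect of one or two points

**Lemma 4.1.** *For almost all $z$ and $z'$,*
$$
\|D_zX\|_4\le CK_4(z),\qquad\|D_{z'}D_zX\|_4\le CK_4(z\vee z'),\qquad\int K_4(z\vee z')\,dz'\le CK_8(z).
$$

*Proof.* Let $I_z$ be the indicator that $\eta\cap{\downarrow}z=\varnothing$, and let $M_z$ be the number of minimal points of $\eta$ that lie in ${\uparrow}z$. Then
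$$
D_zX=I_z-M_z,\qquad D_{z'}D_zX=M_{z\vee z'}-I_z\mathbf 1_{\{z'\le z\}}-I_{z'}\mathbf 1_{\{z\le z'\}}.
$$
Clearly $\|I_z\|_4=e^{-|z|/4}$. If $k\le4$ and $z_1,\dots,z_k\ge z=(v,s)$, then
$$
\Big|\bigcup_i{\downarrow}z_i\Big|\ge|z|+\frac14\sum_i(|z_i|-|z|).
$$
By Mecke's formula, the $k$th factorial moment of $M_z$ is therefore at most $e^{-|z|}y^k$, where
$$
y=e^{|z|/4}\int_{\uparrow z}e^{-|z'|/4}dz'=4e^{|z|/4}G(v,s/4).
$$
Thus $\mathbf EM_z^4\le Ce^{-|z|}(1+y)^4$, which gives the first two bounds.

For the third, note that for every $h>0$,
$$
h\int_0^\infty e^{-\max(s,s')h/4}ds'=(sh+4)e^{-sh/4}\le Ce^{-sh/8}.
$$
Write $z'=(v',s')$. In the integral of $e^{-|z\vee z'|/4}$, the $h(v)$ vertices $v'\le v$ contribute at most $Ce^{-|z|/8}$, and the vertices $v'>v$ contribute at most $CG(v,s/8)$. In the integral of the second term of $K_4$, each $w\ge v$ is counted for $h(w)$ choices of $v'$. That term therefore also contributes at most $CG(v,s/8)$. ∎

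**Lemma 4.2.** *If $R\subset V\times(0,\infty)$ has finite measure, there is a constant $a$ such that*
$$
\big|\mathbf E[X\mid\eta\cap R]-a-\Phi_R\big|\le\#(\eta\cap R)+|R|,
$$
*where $\Phi_R$ is given by (3.2).*

*Proof.* We have $X=\sum_{z\in\eta}I_z(\eta-\delta_z)$ and $Y=\int I_z\,dz$. By Mecke's formula, the contributions of $R^c$ to $X$ and to $Y$ have the same conditional expectation given $\eta\cap R$. The contributions of $R$ are at most $\#(\eta\cap R)$ and $|R|$, respectively. Now apply (3.3) to $Y$. The series (3.2) is the same for the finite tree and for the associated loaded tree, because $G$ is constant along edges. ∎

### 4.2. The Gaussian term

**Proposition 4.3.** *Let $0<\varepsilon\le1\le\lambda$ and $A=\Psi(b)$. Let $\mathcal G$ be the $\sigma$-field generated by $\eta\cap R(\varepsilon)$, and put*
$$
U=X-\mathbf E[X\mid\mathcal G],\qquad\sigma^2=\mathbf EU^2/b^2.
$$
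*Then $\sigma^2\le Cb^{-2}\int_{R(\varepsilon)^c}K_4^2\le CA$, and for all $\xi\in\mathbb R$,*
$$
\mathbf E\Big|\mathbf E[e^{i\xi U/b}\mid\mathcal G]-e^{-\sigma^2\xi^2/2}\Big|\le C(1+A)(1+|\xi|^3)\Big(\lambda\big(\varepsilon+b^{-1}\big)+\Psi(\lambda b)^{1/2}\Big).
$$

*Proof.* Write $R=R(\varepsilon)$. The bounds on $\sigma^2$ follow from (2.2), Lemma 4.1 and (4.1). For the main estimate we may assume that $\Psi(\lambda b)\le1$. For $z\notin R$ let $\widetilde D_z=\mathbf E[D_zX\mid\mathcal G,\eta_{<z}]$, and define
$$
\Gamma=\int_{R^c}\widetilde D_z\,D_zX\,dz,\qquad\Gamma_3=\int_{R^c}|\widetilde D_z|\,(D_zX)^2dz.
$$
By (2.1), $\mathbf E\Gamma=\sigma^2b^2$. By Lemma 4.1 and (4.1),
$$
\|\Gamma\|_2\le CAb^2,\qquad\mathbf E\Gamma_3\le C(1+\varepsilon b)Ab^2. \tag{4.2}
$$

Let $\psi(\xi)=\mathbf E[e^{i\xi U/b}\mid\mathcal G]$. Applying (2.1) conditionally on $\mathcal G$,
$$
\psi'(\xi)=\frac ib\,\mathbf E\Big[e^{i\xi U/b}\int_{R^c}\widetilde D_z\big(e^{i\xi D_zX/b}-1\big)dz\;\Big|\;\mathcal G\Big].
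$$
Hence
$$
|\psi'(\xi)+\sigma^2\xi\psi(\xi)|\le|\xi|\,\mathbf E\big[|\Gamma/b^2-\sigma^2|\bigm|\mathcal G\big]+\xi^2b^{-3}\,\mathbf E[\Gamma_3\mid\mathcal G].
$$
Integrating this differential inequality and using (4.2), we see that it remains to prove
$$
\mathbf E|\Gamma-\mathbf E\Gamma|\le C(1+A)\,b^2\big(\lambda(\varepsilon+b^{-1})+\Psi(\lambda b)^{1/2}\big). \tag{4.3}
$$

For any $z'$, the variable $D_{z'}\widetilde D_z$ is either $0$ or a conditional expectation of $D_{z'}D_zX$. We use the product rule $D(FF')=F\,DF'+F'\,DF+DF\,DF'$, Lemma 4.1, and the inequality $K_4(z\vee z')\le K_4(z)$. They give
$$
\|D_{z'}\Gamma\|_2\le C\int_{R^c}K_4(z)K_4(z\vee z')\,dz\le C(1+\varepsilon b)K_8(z').
$$

Let $E$ be the event that $\eta\cap R(\lambda)=\varnothing$. Then $\mathbf P(E)\ge e^{-8}$ and $\mathbf P(E^c)\le8\Psi(\lambda b)$. Given $E$, the process $\eta$ is Poisson on $R(\lambda)^c$, so (2.2) and (4.1) yield
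$$
\operatorname{Var}(\Gamma\mid E)\le C(1+\varepsilon b)^2\int_{R(\lambda)^c}K_8^2\le C(1+\varepsilon b)^2\lambda^2b^2A.
$$
Put $\gamma=\mathbf E[\Gamma\mid E]$. By (4.2) and the Cauchy–Schwarz inequality,
$$
\mathbf E|\Gamma-\gamma|\le\operatorname{Var}(\Gamma\mid E)^{1/2}+CAb^2\,\mathbf P(E^c)^{1/2}.
$$
Since $\mathbf E|\Gamma-\mathbf E\Gamma|\le2\mathbf E|\Gamma-\gamma|$, this proves (4.3). ∎

*Proof of Corollary 1.4.* We have $b_n\to\infty$, because $m_n\to\infty$ and $m_n/b_n^2$ is bounded. Choose $\varepsilon_n\to0$ so slowly that $|R|\to0$, where $R=R_n(\varepsilon_n)$. Then choose $\lambda_n\to\infty$ with $\lambda_n(\varepsilon_n+1/b_n)\to0$. We have
$$
\Psi_n(\lambda_nb_n)\le\lambda_n^{-2}\Psi_n(b_n)+N_n(1)\to0.
$$
On the event $E$ that $\eta\cap R=\varnothing$, whose probability tends to $1$, the variable $\mathbf E[X_n\mid\mathcal G]$ equals a constant $a_n$. By Proposition 4.3, $(X_n-a_n)/b_n$ has characteristic function $e^{-\sigma_n^2\xi^2/2}+o(1)$, with $\sigma_n$ bounded. It remains to bound $\sigma_n$ from below. We drop the index $n$.

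Let $e(z)=e^{-|z|}$ and $f=G-e$. Norms and inner products in the rest of this proof are those of $L^2(R^c)$. Since $R$ is a down-set, for $z\notin R$ we have
$$
\mathbf E[D_zX\mid E]=e^{-|\downarrow z\setminus R|}-\int_{\uparrow z}e^{-|\downarrow z'\setminus R|}dz'=-f(z)+O(|R|)\big(e(z)+G(z)\big).
$$
Also $\|e\|^2\le m/2$. By the lower bound in (2.2),
$$
\sigma b\ge\mathbf P(E)^{1/2}\Big(\|f\|-O(|R|)\big(\sqrt m+\|G\|\big)\Big). \tag{4.4}
$$

A direct computation gives
$$
\int_{\mathcal P}fe=\sum_w\frac1{h(w)}\Big(\sum_{j=1}^{h(w)}\frac1{h(w)+j}-\frac12\Big).
$$
The bracket vanishes when $h(w)=1$ and is at least $1/12$ otherwise. Every vertex of depth one has a child, so the vertices of depth at least two contribute at least $m/3$ to $m$. Hence $\int_{\mathcal P}fe\ge m/36$. Moreover,
$$
\int_Rfe\le\int_RG=\int e^{-|z'|}\,|R\cap{\downarrow}z'|\,dz'\le m|R|.
$$
Thus $\langle f,e\rangle\ge m/40$ for large $n$, and so $\|f\|\ge c\sqrt m$. As $\|G\|\le\|f\|+\sqrt m$, it follows that $\|f\|\ge c(\sqrt m+\|G\|)$. Finally, $m+\|G\|^2\ge b^2(\Psi(b)-|R|)$. By (4.4), $\sigma$ is bounded away from zero. ∎

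### 4.3. The proof of Theorem 1.1

Take $\varepsilon=1$ in Proposition 4.3. Outside an event of probability at most $8\Psi(b)$, the variable $\mathbf E[X\mid\mathcal G]$ equals a constant $a$. By Chebyshev's inequality,
$$
\mathbf P(|X-a|>\delta b)\le C(1+\delta^{-2})\Psi(b)\qquad(\delta>0).
$$
This proves sufficiency in (i). Applied with $\lambda b_n$ in place of $b$, it also proves sufficiency in (ii), with $a_n$ a median of $X_n$.

For necessity in (i), suppose that $(X_n-a_n)/b_n\to0$ in probability but that $\Psi_n(b_n)\ge\delta>0$ along a subsequence. After increasing $b_n$, we may assume that $\Psi_n(b_n)=\delta$. Then $b_n\to\infty$.

Fix $\varepsilon\in(0,1]$ and put $R=R_n(\varepsilon)$, so that $|R|\le8\delta/\varepsilon^2$. Let $F_n=(\mathbf E[X_n\mid\mathcal G]-a_n)/b_n$. Since $U/b_n$ is bounded in $L^2$, the sequence $F_n$ is tight. For any $L$, the variable $\mathbf 1_{\{|F_n|\le L\}}(X_n-a_n)/b_n$ is bounded in $L^2$ and tends to $0$ in probability, hence in $L^1$. Conditioning on $\mathcal G$ shows that $F_n\to0$ in probability.

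With probability $e^{-|R|}$ the set $\eta\cap R$ is empty, and then $\Phi_R=0$. With probability $e^{-|R|}|R|/8$ it consists of a single point $z$ with $G_n(z)\ge\varepsilon b_n$, and then $\Phi_R\le-\varepsilon b_n$. By Lemma 4.2, the values of $F_n$ on these two events differ by at least $\varepsilon-o(1)$. Hence $|R|\to0$.

This holds for each $\varepsilon$, so $N_n(x)\to0$ for every $x>0$. Corollary 1.4 now contradicts the assumption that $(X_n-a_n)/b_n\to0$.

Finally, suppose that $(X_n-a_n)/b_n$ is tight. By (i), $\Psi_n(\lambda_nb_n)\to0$ for every sequence $\lambda_n\to\infty$. This is equivalent to (1.2). ∎

## 5. The large cuts

Throughout this section we assume (1.2). Then $A=\sup_n\Psi_n(b_n)$ is finite, since $\Psi_n(b_n)\le\lambda^2\Psi_n(\lambda b_n)$ for $\lambda\ge1$. We regard $T_n$ as a real tree with the load $\omega_{T_n}/b_n$, and write $g_n=G_n/b_n$. Let $\Phi^n_R$ denote (3.2) computed with $g_n$, and let $R_n(\varepsilon)=\{(x,s):g_n(x,s/8)\ge\varepsilon\}$.

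We shall use two facts repeatedly. First, for $0<\kappa\le1$,
$$
|\{g_n\ge\kappa\}|\le A/\kappa^2,\qquad\text{so that}\qquad g_n(z)\ge\kappa\ \Longrightarrow\ |z|\le A/\kappa^2. \tag{5.1}
$$
Second, $|\{g_n\ge\lambda\}|\le\Psi_n(\lambda b_n)$. So by (1.2), for each $\delta>0$ there is $\lambda$ such that, for all large $n$,
$$
|z|\ge\delta\ \Longrightarrow\ g_n(z)<\lambda. \tag{5.2}
$$

**Proposition 5.1.** *There are a subsequence, a loaded tree $(\mathcal T,\omega)$, and a measure $\Pi$ on $(0,\infty)$ with the following properties.*

*(a) The function $r\mapsto\Pi(e^r,\infty)$ is finite and convex.*

*(b) For each $\varepsilon\in\{1,\frac12,\frac13,\dots\}$, along the subsequence,*
$$
\Phi^n_{R_n(\varepsilon)}\xrightarrow{d}\Phi_{R(\varepsilon)}-\Sigma_\varepsilon.
$$
*Here $\Phi_{R(\varepsilon)}$ is the variable of Section 3 for $(\mathcal T,\omega)$, and $\Sigma_\varepsilon$ is an independent compound Poisson variable. Its Lévy measure $\Pi_\varepsilon$ agrees with $\Pi$ on $(\varepsilon,\infty)$ and satisfies $\int\min(x,1)^2\,\Pi_\varepsilon(dx)\le A$.*

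We pass to subsequences without comment. Only countably many extractions are needed.

### 5.1. Locating the important branches

For $0<\delta\le1$ let
$$
V_n(\delta)=\{y\in T_n:\ h(y)>0,\ g_n(y,\delta/h(y))\ge\delta\}.
$$

**Lemma 5.2.** *For each $\delta$ there is a constant $J(\delta)$ such that, for large $n$, the set $V_n(\delta)$ is covered by $J(\delta)$ segments of the form $\{y\le v:h(y)\ge h(v)/2\}$.*

*Proof.* Let $y\in V_n(\delta)$, and choose $i\in\mathbb Z$ with $2^i\le h(y)<2^{i+1}$. Put $s_i=\delta2^{-i-1}$, so that $g_n(y,s_i)\ge\delta$. Call the ancestor of $y$ at height $2^{i-1}$ the *base* of $y$.

Consider the ancestors of $y$ with heights in $(2^{i-1},2^i]$. The product of this segment with $(0,s_i]$ has measure $\delta/4$ and lies in $\{g_n\ge\delta\}$. Distinct bases give disjoint products. By (5.1), there are at most $4A/\delta^3$ bases.

If $x$ is a base at height $2^{i-1}$, then $|(x,s_i)|=\delta/4$. So $g_n(x,s_i)<\lambda$ by (5.2), with $\lambda$ depending only on $\delta$. On the other hand, $g_n(x,s)\ge\sum_kg_n(y_k,s)$ for any pairwise incomparable points $y_k\ge x$. Hence at most $\lambda/\delta$ points with base $x$ can be pairwise incomparable. The points with base $x$ therefore lie on at most $\lambda/\delta$ segments between heights $2^i$ and $2^{i+1}$. ∎

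List the tops $v$ of these segments for $\delta=1,\frac12,\frac13,\dots$ in turn. Where $n$ is too small or fewer segments are needed, fill the list with arbitrary non-root points. This gives points $v_n^1,v_n^2,\dots$ of $T_n$. After enlarging $J(\delta)$, for every $\delta$ and all large $n$ the set $V_n(\delta)$ is covered by the segments below $v_n^j$ with $j\le J(\delta)$. Define
$$
W_n^J=\bigcup_{j\le J}\{y\le v_n^j:\ h(y)\ge h(v_n^j)/J\}\times(0,\infty).
$$
The next lemma says that points outside $W_n^J$ hardly interact with any other point.

**Lemma 5.3.** *Fix $\varepsilon\in(0,1]$ and $\lambda\ge1$, and write $R_n=R_n(\varepsilon)$. Then $\lim_{J\to\infty}\limsup_{n\to\infty}\Delta_n^J=0$, where*
$$
\Delta_n^J=\int_{R_n\setminus W_n^J}dz\int_{R_n}dz'\,\min\big(g_n(z\vee z'),\lambda\big).
$$

*Proof.* The measures $|R_n|$ are bounded. So it suffices to show, for each $\kappa\in(0,1]$, that the pairs in the domain of integration with $g_n(z\vee z')\ge\kappa$ have vanishing measure in the double limit. Fix $\delta\le\kappa$, and write $z=(y,s)$ and $z\vee z'=z''=(y'',s'')$.

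For any set $B$, the pairs whose join lies in $B$ have measure $4\int_B|z''|\,dz''$. Hence the pairs with $g_n(z'')\ge\kappa$ and $|z''|\le\delta$ have measure at most $4\delta A/\kappa^2$.

Suppose instead that $g_n(z'')\ge\kappa$ and $|z''|>\delta$. Then $y''\in V_n(\delta)$, so for some $j\le J(\delta)$ we have $y''\le v_n^j$ and $h(y'')\ge h(v_n^j)/2$. If $J\ge J(\delta)$ and $z\notin W_n^J$, then $y\le v_n^j$ and $h(y)<h(v_n^j)/J$. By (5.1), $s\le s''\le2A/(\kappa^2h(v_n^j))$. So $z$ lies in a set of measure at most $2AJ(\delta)/(\kappa^2J)$.

Let $n\to\infty$, then $J\to\infty$, and finally $\delta\downarrow0$. ∎

### 5.2. The limiting loaded tree

We may assume that $h(v_n^i\wedge v_n^j)/h(v_n^j)$ converges for all $i$ and $j$. Write $i\sim j$ if this limit is positive, and so is the one with $i$ and $j$ exchanged. This is an equivalence relation. For each class $\alpha$ let $\ell_n^\alpha=h(v_n^j)$ for one fixed $j\in\alpha$. For $i,j\in\alpha$ the limits
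$$
h_{ij}=\lim_nh(v_n^i\wedge v_n^j)/\ell_n^\alpha\in(0,\infty)
$$
exist. They define a rooted real tree spanned by points $v^j$, $j\in\alpha$, with $h(v^i\wedge v^j)=h_{ij}$. Let $\mathcal T^\alpha$ be its completion. Let $\mathcal T$ be obtained by identifying the roots of all the $\mathcal T^\alpha$.

To construct the load on $\mathcal T^\alpha$, send each vertex $w$ of $T_n$ to
$$
\big((u_j)_{j\in\alpha},H\big),\qquad u_j=h(w\wedge v_n^j)/\ell_n^\alpha,\qquad H=h(w)/\ell_n^\alpha,
$$
and give it mass $1/(b_nh(w))$. Each $u_j$ stays in a compact interval. After discarding the vector $u=0$ we obtain measures $\omega_n^\alpha$ on a locally compact metrisable space.

Let $0<a<h_{jj}$, and let $x_n$ be the ancestor of $v_n^j$ at height $a\ell_n^\alpha$. Then
$$
g_n(x_n,s/\ell_n^\alpha)=\int\mathbf 1_{\{u_j\ge a\}}e^{-sH}\,d\omega_n^\alpha. \tag{5.3}
$$
By (5.2), this is bounded in $n$ for each $s>0$. So the $\omega_n^\alpha$ are locally bounded, and we may assume that they converge vaguely to a measure $\omega^\alpha$. The part of (5.3) with $H>L$ is at most $e^{-sL/2}$ times the value of (5.3) at $s/2$. Therefore (5.3) converges to the corresponding integral against $\omega^\alpha$, for all $s>0$ and all but countably many $a$.

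The following relations hold in any rooted tree and pass to the support of $\omega^\alpha$: we have $u_j\le\min(H,h_{jj})$, and the two smallest of $u_i,u_j,h_{ij}$ are equal. It follows that the ancestors of the points $v^j$ at heights $u_j$ form a chain in $\mathcal T^\alpha$. Its supremum $x$ satisfies $0<h(x)\le H$ and $h(x\wedge v^j)=u_j$ for every $j$. We may therefore regard $\omega^\alpha$ as a measure on pairs $(x,H)$.

Let $\omega=\sum_\alpha\omega^\alpha$, and let $G$ be the associated function. We have shown that $G$ is finite, and that
$$
g_n(x_n,s/\ell_n^\alpha)\to G(x,s) \tag{5.4}
$$
for almost every $x\in\mathcal T^\alpha$ and all $s>0$, where $x_n$ is the point corresponding to $x$.

Define $W^J\subset\mathcal T\times(0,\infty)$ from the points $v^j$ in the same way as $W_n^J$. These sets increase to a set of full measure. Consider the part of $W_n^J$ coming from the class $\alpha$, and divide lengths and multiply times by $\ell_n^\alpha$. This operation preserves measure. Outside a set of tree coordinates of vanishing length, it identifies that part with the corresponding part of $W^J$, preserving the order. The parts coming from different classes are disjoint for large $n$.

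By (5.4) and Fatou's lemma, $\int\min(G,1)^2\le A$. So $(\mathcal T,\omega)$ is a loaded tree.

**Lemma 5.4.** *For fixed $J$ and $\varepsilon$, we have $\Phi^n_{R_n(\varepsilon)\cap W_n^J}\xrightarrow{d}\Phi_{R(\varepsilon)\cap W^J}$.*

*Proof.* Use the identification just described. By (5.1), the sets $R_n(\varepsilon)\cap W_n^J$ stay in a fixed set of finite measure. Their indicators converge almost everywhere to that of $R(\varepsilon)\cap W^J$, by (5.4) and because $G(x,\cdot)$ is strictly decreasing where it is positive. We can thus couple the Poisson processes on these sets so that they coincide with probability tending to $1$.

For points in the same class, (5.4) shows that $g_n$ at their join converges almost everywhere to $G$ at their join. Now let $z$ and $z'$ come from inequivalent indices $i$ and $j$. There are two cases.

- If $h(v_n^i\wedge v_n^j)$ is negligible compared with both $h(v_n^i)$ and $h(v_n^j)$, then the join does not exist for large $n$.
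- Otherwise one of these two heights is negligible compared with the other. If the join exists, it combines a time on the larger time scale with a height on the larger height scale. So $|z\vee z'|\to\infty$, and $g_n(z\vee z')\to0$ by (5.1).

In both cases the limit is $0$. This agrees with $\mathcal T$, where points of different classes have no join.

Each integrand in (3.2) is bounded by the value of $g_n$ at a point of $B$, and this value converges. Dominated convergence completes the proof. ∎

### 5.3. The proof of Proposition 5.1

Fix $\varepsilon$, and write $R=R_n(\varepsilon)$ and $W=W_n^J$. Put
$$
\Sigma_n^J=\sum_{z\in\eta\cap R\setminus W}g_n(z).
$$
This variable is independent of $\Phi^n_{R\cap W}$. The difference $\Phi^n_R-(\Phi^n_{R\cap W}-\Sigma_n^J)$ consists of those terms of (3.2) that have at least two arguments, at least one of which lies outside $W$. Here the arguments are the points of $B$ and the integration variables.

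Outside an event of probability at most $\Psi_n(\lambda b_n)$, every point of $\eta$ has $g_n\le\lambda$. Each such term is then at most $\min(g_n(z\vee z'),\lambda)$ in absolute value, where $z$ is an argument outside $W$ and $z'$ is any other argument. By Mecke's formula, the sum of these bounds has expectation at most
$$
\sum_{r\ge2}\frac{2^r}{r!}\,r\,|R|^{r-2}\Delta_n^J.
$$
By Lemma 5.3 and (1.2), the difference tends to $0$ in probability as $n\to\infty$ and then $J\to\infty$.

The variable $\Sigma_n^J$ is compound Poisson, and its Lévy measure is the image of $dz|_{R\setminus W}$ under $g_n$. These measures have bounded mass and are tight by (1.2). We may therefore assume that they converge weakly on $[0,\infty)$ to measures $\Pi_{\varepsilon,J}$. As $J\to\infty$, these decrease to a finite measure $\Pi_\varepsilon$ with $\int\min(x,1)^2\,\Pi_\varepsilon(dx)\le A$. Also $\Phi_{R(\varepsilon)\cap W^J}\to\Phi_{R(\varepsilon)}$ almost surely, by dominated convergence in (3.2). Together with Lemma 5.4, this proves the convergence in (b).

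It remains to construct $\Pi$. If $e^r>\varepsilon$, then $\{g_n>e^r\}\subset R$. So the Lévy measure of $\Sigma_n^J$ gives $(e^r,\infty)$ the mass
$$
\int\rho_{n,y}(r)\,dy,\qquad\rho_{n,y}(r)=\inf\{s>0:\log g_n(y,s)\le r\}, \tag{5.5}
$$
where the integral is over the points $y$ outside the segments defining $W$. This expression does not depend on $\varepsilon$, so the $\Pi_\varepsilon$ are consistent and define $\Pi$.

The function $g_n(y,\cdot)$ is a positive combination of exponentials, so its logarithm is convex. Hence $\{(s,r):\log g_n(y,s)\le r\}$ is a convex set, and $\rho_{n,y}$ is a convex function. Convexity is preserved by the integration in (5.5) and by the limits in $n$ and $J$. This proves (a). ∎

## 6. The limit laws

### 6.1. Every limit has the stated form

Suppose that (1.2) holds. By Theorem 1.1, this is the case whenever $(X_n-a_n)/b_n$ converges in distribution. Note that $b_n\to\infty$. Take the subsequence given by Proposition 5.1. We may assume that, for each $\varepsilon\in\{1,\frac12,\dots\}$, the number $\sigma$ of Proposition 4.3 converges to some $\sigma_\varepsilon\le C\sqrt A$. With $N$ a standard normal variable independent of $\Sigma_\varepsilon$, let
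$$
\Lambda_\varepsilon=\sigma_\varepsilon N-\Sigma_\varepsilon+\int_{[0,1]}x\,\Pi_\varepsilon(dx).
$$
By Proposition 3.1, there are translates $\Theta_\varepsilon$ of $\Phi_{R(\varepsilon)}$ that converge in probability to $\Theta$ as $\varepsilon\downarrow0$.

Combine Proposition 4.3, Lemma 4.2 and Proposition 5.1. For suitable constants $a_{n,\varepsilon}$ and every $L,\lambda\ge1$, they give
$$
\limsup_n\sup_{|\xi|\le L}\Big|\mathbf Ee^{i\xi(X_n-a_{n,\varepsilon})/b_n}-\mathbf Ee^{i\xi\Theta_\varepsilon}\,\mathbf Ee^{i\xi\Lambda_\varepsilon}\Big|\le C(1+A)L^3\Big(\lambda\varepsilon+\limsup_n\Psi_n(\lambda b_n)^{1/2}\Big).
$$
With $\lambda=\varepsilon^{-1/2}$, the right-hand side tends to $0$ as $\varepsilon\downarrow0$.

The laws of the $\Lambda_\varepsilon$ are infinitely divisible. Their Gaussian coefficients and the integrals $\int\min(x,1)^2\,\Pi_\varepsilon(dx)$ are bounded, and $\Pi_\varepsilon=\Pi$ on $(\varepsilon,\infty)$. By [19, Theorem 8.7], along some sequence $\varepsilon\downarrow0$ they converge to an infinitely divisible variable $\Lambda$ whose Lévy measure is the reflection of $\Pi$. Proposition 5.1(a) says exactly that $\Pi(dx)=k(x)\,dx/x$ with $k$ nonincreasing. So $\Lambda$ has the form (1.3).

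A diagonal argument now gives a subsequence and constants $a_n'$ such that $(X_n-a_n')/b_n\xrightarrow{d}\Theta+\Lambda$, with $\Theta$ and $\Lambda$ independent. Any other convergent centring only shifts the limit, and the shift can be absorbed in $\Lambda$. This proves the "only if" part of Theorem 1.2.

*Proof of Theorem 1.3.* Fix $\delta\in(0,1)$ and let $t=\delta/(2-\delta)$. For a vertex $v$ of depth $h$, log-convexity gives
$$
g_n(v,\delta/h)\le g_n\big(v,\delta/(2h)\big)^{1-t}\,g_n(v,1/h)^t.
$$
The first factor is bounded by (5.2), and the second tends to $0$ uniformly in $v$. Hence $V_n(\delta)$ is empty for large $n$. We may therefore take $W_n^J=\varnothing$ throughout Section 5. Then $\mathcal T$ is a single point, and (5.5) equals $N_n(e^r)$. Every subsequence thus has a further subsequence along which a translate of $X_n/b_n$ converges to a law (1.3) with $\Pi(x,\infty)=\lim N_n(x)$. Part (i) follows, since a law determines its Lévy measure.

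Under (1.4), the first bound on $\sigma^2$ in Proposition 4.3 shows that $\sigma_\varepsilon\to0$. Condition (1.4) also gives $\sup_\varepsilon\int_{[0,x)}y^2\,\Pi_\varepsilon(dy)\to0$ as $x\downarrow0$. So $\Lambda$ has no Gaussian part. All the subsequential limits are then translates of one law, which proves (ii). ∎

### 6.2. Every law of the stated form is a limit

Let $\mathcal L$ be the class of laws $\nu$ with the following property. For each $\delta>0$ and *every* sufficiently large $b$, there are a tree $T$ and a constant $a$ such that the law of $(X(T)-a)/b$ is within Lévy distance $\delta$ of $\nu$. We may require $|T|\ge\sqrt b$, by attaching a path of that length to the root. So every law in $\mathcal L$ is a limit law.

The class $\mathcal L$ is closed under translations, positive scalings and weak limits. It is also closed under convolution, because identifying the roots of two trees adds their numbers of cuts independently. It is therefore enough to show that $\mathcal L$ contains the laws of $\Theta$ and of $\Lambda$.

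*Step 1: finite trees with point masses.* Fix a finite tree and weights $w_v\ge0$, and attach $\lfloor bw_v\rfloor$ new leaves to each non-root vertex $v$. Given the deletion times in the fixed tree, each new leaf at $v$ is cut with probability $1-e^{-\theta_v}$, independently. Hence $X/b\to\sum_vw_v(1-e^{-\theta_v})$ in distribution as $b\to\infty$.

Now take a real tree spanned by finitely many points $x_i$. Replace each of its edges, of length $l$, by a path of $\lceil Ml\rceil$ edges, and give $x_i$ the weight $Mw_i$. Letting $M\to\infty$ shows that the law of $\sum_iw_i\theta_{x_i}$ belongs to $\mathcal L$.

*Step 2: finitely many atoms.* At a point $x$, attach $M$ segments of length $y=H-h(x)$, with weight $wH/M$ at each tip. By the law of large numbers, conditionally on $\theta_x$, their total contribution converges to
$$
wH\int_0^{\theta_x}e^{-ty}dt=w\,\zeta(x,H).
$$
So $\mathcal L$ contains the cutting time of every load with finite support.

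*Step 3: general loads.* Let $\omega$ be finite, with total mass $w>0$, and sample $M$ independent points $(x_i,H_i)$ with law $\omega/w$. Since $\|\zeta\|_2\le2$, the variable $(w/M)\sum_i\zeta(x_i,H_i)$ has mean square distance at most $4w^2/M$ from $\int\zeta\,d\omega$. Some deterministic choice of the points does at least as well. So $\mathcal L$ contains the cutting time of every finite load. By Proposition 3.1, it contains that of every loaded tree.

*Step 4: self-decomposable laws.* Take a segment of length $p<1$, with a unit atom at its tip and $H=1$. Its cutting time is $(1-e^{-(1-p)\theta})/(1-p)$, where $\theta$ is exponential with rate $p$. Fix $q>0$, add $\lfloor q/p\rfloor$ independent copies, and subtract $\lfloor q/p\rfloor/(1-p)$. As $p\downarrow0$ the result converges in distribution to $-\sum_ie^{-t_i}$, where $(t_i)$ is a Poisson process of rate $q$ on $(0,\infty)$. This limit has the form (1.3) with $\sigma=0$ and $k=q\mathbf 1_{(0,1)}$.

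Scaling gives $k=q\mathbf 1_{(0,w)}$ for any $w>0$. Convolutions and increasing limits then give every admissible nonincreasing $k$. Finally, taking $q=2\sigma^2/w^2$, centring, and letting $w\downarrow0$ gives the Gaussian law with variance $\sigma^2$.

This completes the proof of Theorem 1.2. ∎

*Proof of Corollary 1.5.* By Proposition 3.1 and (3.1), $\Theta$ is bounded above by $U_1$ plus a constant, and $U_1\in L^2$. Since $\Lambda$ has no positive jumps, $\mathbf Ee^\Lambda<\infty$ by [19, Theorem 25.17]. Thus $\mathbf E[\max(\Theta+\Lambda,0)^2]<\infty$. This excludes the stable laws with positive jumps. The other stable laws are Gaussian or have $k(x)$ proportional to $x^{-\alpha}$ with $0<\alpha<2$, so they have the form (1.3). ∎

## Appendix: examples and discussion

The following examples show where the known laws fit. They are not used in the proofs.

*Paths.* For a path with $n$ edges, $m\sim\log n$ and $G(v,s)\le C+\log_+(1/(sh(v)))$. With $b_n=\sqrt{\log n}$, the quantity $\Psi_n(b_n)$ is of order one and $N_n(x)\le Ce^{-xb_n}\log n\to0$. Corollary 1.4 gives the classical central limit theorem for records.

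*Complete binary trees.* Let the height be $\ell$ and take $b=2^{\ell+1}/\ell^2$. For $v$ at depth $h=O(\log\ell)$ and $s=O(\ell^{-1}\log\ell)$, we have $G(v,s)/b\sim\ell2^{-h}e^{-s\ell}$. If the fractional part of $\log_2\ell$ tends to $\gamma$, Theorem 1.3 gives $\sigma=0$ and
$$
k(x)=\sum_{j\in\mathbb Z}2^{j-\gamma}\,\mathbf 1_{\{2^{j-\gamma}<1/x\}}.
$$
This step function lies between $1/x$ and $2/x$. It accounts for the periodic, nearly $1$-stable limits found in [11].

*The Rayleigh law.* Let $\mathcal T$ be the Brownian continuum random tree with mass measure $\mu$, and let $\omega(dx,dH)=h(x)^{-1}\mu(dx)\,\delta_{h(x)}(dH)$. Then $\Theta=\int\theta_x\,\mu(dx)$, which is the integral over time of the mass of the root component. This is the variable constructed in [1, 2], and it has the Rayleigh law after averaging over the tree.

The same law also comes from a deterministic loaded tree. Take a segment of length one, and load its tip with the measure $H^{-1}(2\pi(H-1))^{-1/2}\,dH$ on $H>1$. Then $\Theta=\sqrt{2\theta}$ with $\theta$ standard exponential, which is again Rayleigh. By Theorem 1.2, the Rayleigh law is therefore also the limit for a sequence of deterministic trees. Other loads on the same segment give the exponential law (an atom at $H=1$) and the uniform law (an atom at $H=2$).

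## References

[1] R. Abraham and J.-F. Delmas. Record process on the continuum random tree. *ALEA Lat. Am. J. Probab. Math. Stat.* 10 (2013), 225–251.

[2] L. Addario-Berry, N. Broutin and C. Holmgren. Cutting down trees with a Markov chainsaw. *Ann. Appl. Probab.* 24 (2014), 2297–2339.

[3] L. Addario-Berry, D. Dieuleveut and C. Goldschmidt. Inverting the cut-tree transform. *Ann. Inst. Henri Poincaré Probab. Stat.* 55 (2019), 1349–1376.

[4] J. Bertoin and G. Miermont. The cut-tree of large Galton–Watson trees and the Brownian CRT. *Ann. Appl. Probab.* 23 (2013), 1469–1493.

[5] G. Berzunza, X. S. Cai and C. Holmgren. The $k$-cut model in deterministic and random trees. *Electron. J. Combin.* 28 (2021), P1.25.

[6] N. Broutin and M. Wang. Cutting down $\mathbf p$-trees and inhomogeneous continuum random trees. *Bernoulli* 23 (2017), 2380–2433.

[7] M. Drmota, A. Iksanov, M. Möhle and U. Rösler. A limiting distribution for the number of cuts needed to isolate the root of a random recursive tree. *Random Structures Algorithms* 34 (2009), 319–336.

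[8] G. Elek and G. Tardos. Convergence and limits of finite trees. *Combinatorica* 42 (2022), 821–852.

[9] C. Holmgren. A weakly 1-stable distribution for the number of random records and cuttings in split trees. *Adv. in Appl. Probab.* 43 (2011), 151–177.

[10] A. Iksanov and M. Möhle. A probabilistic proof of a weak limit law for the number of cuts needed to isolate the root of a random recursive tree. *Electron. Commun. Probab.* 12 (2007), 28–35.

[11] S. Janson. Random records and cuttings in complete binary trees. In *Mathematics and Computer Science III*, 241–253. Birkhäuser, Basel, 2004.

[12] S. Janson. Random cutting and records in deterministic and random trees. *Random Structures Algorithms* 29 (2006), 139–179.

[13] G. Last, G. Peccati and M. Schulte. Normal approximation on Poisson spaces: Mehler's formula, second order Poincaré inequalities and stabilization. *Probab. Theory Related Fields* 165 (2016), 667–723.

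[14] G. Last and M. D. Penrose. Poisson process Fock space representation, chaos expansion and covariance inequalities. *Probab. Theory Related Fields* 150 (2011), 663–690.

[15] A. Meir and J. W. Moon. Cutting down random trees. *J. Aust. Math. Soc.* 11 (1970), 313–324.

[16] A. Panholzer. Cutting down very simple trees. *Quaest. Math.* 29 (2006), 211–227.

[17] M. D. Penrose and A. R. Wade. Random minimal directed spanning trees and Dickman-type distributions. *Adv. in Appl. Probab.* 36 (2004), 691–714.

[18] A. Rényi. Théorie des éléments saillants d'une suite d'observations. *Ann. Fac. Sci. Univ. Clermont-Ferrand* 8 (1962), 7–13.

[19] K. Sato. *Lévy Processes and Infinitely Divisible Distributions.* Cambridge Univ. Press, 1999.
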